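# Identification of household transmission under an unmeasured common exposure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a pathogen passes between people is often judged from clusters of cases within households. However, household members also share an unmeasured exposure to outside sources, and existing methods restrict this exposure in order to attribute clustering to transmission. We show that infection times can establish transmission against a completely unrestricted common exposure, provided that households have at least three members and cases differ in infectiousness. We derive bounds on a measure of transmission that hold for every exposure process. The bounds collapse to a point when the data come from an epidemic with a persistent background risk, although competing explanations are not required to have this property. This gives a strictly positive nonparametric lower bound on the secondary attack rate. It also point identifies both rates of the Markov SIR epidemic, which is impossible in households of two. Finally, we prove that the standard SIR epidemic with three or more members can be imitated by a common exposure if and only if cases never recover. The results concern identification and rely on long follow-up.

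## 1. Introduction

Cases of an infectious disease can cluster in a household because the members infect each other, or because they encounter the same source. One way to separate these explanations is to model the source (Longini and Koopman, 1982; Yang, Longini and Halloran, 2007). The test of Yang, Longini and Halloran takes the source to have constant intensity during a specified period. As the authors point out, misspecifying this period can inflate the type I error, and they leave open how to handle an uncertain end date.

Another way is to adjust for measured covariates. Cai, Loh and Crawford (2021) identify contagion effects in partnerships without a parametric model. Their argument requires the times of infection from outside to be independent given the covariates, and thereby excludes an unmeasured shared source.

There are good reasons to suspect that some such restriction is unavoidable. Contagion and heterogeneity can produce identical counts (Feller, 1943) and identical point processes (Bartlett, 1964). The death times of a linear birth–death process with immigration have the law of a Poisson process with an exogenous random intensity (Clifford and Wei, 1993). In social networks, contagion is generically confounded with latent homophily (Shalizi and Thomas, 2011). Recent work therefore uses sensitivity analysis (Clark, 2026) or compares parametric models (Mori, 2026).

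For households, the question has a precise form. Without transmission, the infection times of exchangeable members are independent and identically distributed (i.i.d.) given the exposure. Deciding whether a law has such a representation is the infinite extendibility problem. It has been solved only for particular families, and Mai (2020, Section 7.1) lists its solution for further families among the open problems. To our knowledge, it was not known whether the infection times of an SIR epidemic have this representation, or whether any transmission parameter is identified when the exposure is unrestricted.

In this work, we answer both questions for households of at least three. We compare histories in which a single case precedes a pair of cases with histories in which it follows the pair. The order changes the number of susceptible members that each case must fail to infect. We show that the contribution of the exposure to this comparison is controlled by observed probabilities alone.

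Two ingredients have precedents. Stensrud and Smith (2023) and Janvin and Stensrud (2025) cancel an unmeasured exposure probability in a ratio of observed risks, using randomization and blinding to equate exposure between trial arms. We have no randomization. Instead, we equate exposures by a quantitative, third-moment version of the averaging argument behind the theorem that contractable sequences are exchangeable (Ryll-Nardzewski, 1957; Kallenberg, 2005).

### 1.1. Motivating example: avian influenza

Yang, Halloran, Sugimoto and Longini (2007) analyzed a family cluster of H5N1 influenza in northern Sumatra. They rejected the absence of human-to-human transmission, with a p-value of 0.009, and estimated a household secondary attack rate of 29% (95% CI: 15%–51%). The analysis assumed a constant animal source. A skeptic could reply that contact with infected poultry varies between households and from day to day. Could any amount of data on the timing of infections refute a skeptic who is free to choose the exposure process?

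## 2. Observed data structure

Consider independent households with $n$ members, all susceptible at time 0. We observe the infection times $T_1,\dots,T_n\in(0,\infty]$, and call their joint distribution the *observed law*. Exposures, recovery times and transmission links are not observed.

Let $T_i^0$ be the counterfactual infection time of member $i$ under an intervention that prevents all transmission within the household. Let $C_{ij}\in(0,\infty]$ be the time from the infection of $i$ to the first infectious contact from $i$ to $j$, that is, the contact interval of Kenah (2013). Then

$$T_j=\min\Big\{T_j^0,\ \min_{i\ne j}\,(T_i+C_{ij})\Big\},\qquad j=1,\dots,n. \tag{1}$$

Because the contact intervals are positive, (1) has a unique solution. Table 1 collects the notation.

**Table 1.** Notation.

| Symbol | Definition |
|---|---|
| $T_i,\ T_i^0$ | Infection time with and without household transmission |
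| $F,\ S$ | Household-specific distribution and survival function of $T_i^0$ |
| $Q_i(u)$ | Probability that case $i$ does not contact a given member within time $u$ |
| $q_i=Q_i(\infty)$ | Probability that a given member escapes case $i$ altogether |
| $m_j,\ k_j(u)$ | $E[q^j]$ and $E[q^jQ(u)]$, with $m_0=1$ |
| $p=1-m_1$ | Secondary attack rate |
| $c(s)$ | $P(\min_iT_i>s)^{1/n}$ |

## 3. Questions and estimands of interest

We call any specification of $(T_i^0)$ and $(C_{ij})$ that satisfies the next two assumptions a *model*.

**Assumption 1** (Common exposure). There is a random probability measure $F$ on $(0,\infty]$ such that $T_1^0,\dots,T_n^0$ are i.i.d. with distribution $F$, given $F$.

We write $S(t)=F((t,\infty])$. The law of $F$ is arbitrary. Thus, Assumption 1 allows seasonality, differences between households, exposure that fluctuates on any time scale, and point sources that infect several members simultaneously.

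**Assumption 2** (Household contacts). There are i.i.d. random survival functions $Q_1,\dots,Q_n$ with $Q_i(0)=1$. Given these functions, the $C_{ij}$ are independent and $P(C_{ij}>u\mid Q_1,\dots,Q_n)=Q_i(u)$. The collection $(Q_i,C_{ij})_{i\neq j}$ is independent of $(F,T_1^0,\dots,T_n^0)$.

Assumption 2 permits latent periods and arbitrary random infectivity profiles. It can fail if heavily exposed households also have more infectious cases, or if members differ in their susceptibility to each other. We write $Q$ and $q=Q(\infty)$ for a generic case. *No transmission* means that $Q\equiv1$, in which case Assumption 2 imposes no restriction.

**Example** (Standard SIR epidemic). Each case contacts each other member at rate $\beta>0$ during an infectious period $D\in(0,\infty]$. Then $Q(u)=e^{-\beta\min(u,D)}$ and $q=e^{-\beta D}$. If $D$ is exponential with rate $\gamma>0$, we obtain the *Markov SIR epidemic*, for which $p=\beta/(\beta+\gamma)$.

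**Definition 1** (Identification). A model is *compatible* if it generates the observed law. A parameter is *identified* in a class of models if it takes the same value in every compatible model of the class.

Our main estimand is the secondary attack rate $p=P(C_{12}<\infty)$. We approach it through the ratios

$$\theta_r(u)=\frac{m_{r+2}\,k_r(u)}{m_{r+1}\,k_{r+1}(u)},\qquad 0\le r\le n-3,\quad u\ge0, \tag{2}$$

which are well defined whenever $P(q>0)>0$. They equal 1 under no transmission.

To interpret (2), take $n=3$ and $u=0$, so that $\theta_0(0)=E[q^2]/E[q]^2$. If a single case occurs long before a pair, then one case has spared two members, which has probability $E[q^2]$. If the single case occurs long after the pair, then two cases have each spared one member, which has probability $E[q]^2$. These probabilities differ whenever infectiousness varies between cases.

## 4. Identification

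### 4.1. Identification assumptions

Fix $n\ge3$, $r$ and $u$. A *schedule* with parameters $J\ge2$ and $L>0$ is a collection of windows $B=(s_B,s_B']$, each starting at least $L$ after the previous one ends. In temporal order, there are

- $n-3-r$ reference windows,
- $J$ early windows,
- one central window $B_0=(s_0,s_0']$,
- $J$ late windows, the first of which starts at $s_+$, and
- $r$ further reference windows.

We require $c_B=c(s_B)>0$ for every window, and write $c_0=c(s_0)$. Let $R$ be the event that members $4,\dots,n$ are infected in the respective reference windows, and let $c_R$ be the product of $c_B$ over these windows. When $n=3$, $R$ is certain and $c_R=1$.

The two orders of infection are summarized by

$$a^-=\frac1J\sum_{B\text{ early}}\frac{P(T_1\in B_0,\ T_2>T_1+u,\ T_3\in B,\ R)}{c_0^2\,c_B\,c_R}$$

and by $a^+$, the same average over the late windows. For three distinct windows, each of them early or late, define

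$$b(B,B',B'')=\frac{P(T_1\in B,\ T_2\in B',\ T_3\in B'',\ R)}{c_B\,c_{B'}\,c_{B''}\,c_R}.$$

Put $\chi_B=-1$ for early windows and $\chi_B=1$ for late windows, and let

$$\Delta=\frac1{J^3}\sum_{B,B',B''\text{ distinct}}\chi_B\,\chi_{B'}\,b(B,B',B''),\qquad \rho=\frac{c(s_+-L)}{c_0},$$

where the sum is over ordered triples. All of these quantities are functions of the observed law. As we will show, $\Delta$ controls the difference between early and late exposure.

**Definition 2** (Stable law). The observed law is *stable* at $(r,u)$ if there is a sequence of schedules along which

$$J\to\infty,\quad L\to\infty,\quad \rho\to0,\quad \limsup\Delta\le0,\quad \liminf a^+>0.$$

Some condition on the observed law is necessary. For example, nothing can be learned about transmission if nobody is ever infected. The next assumption describes a broad class of exposures that produce stable laws.

**Assumption 3** (Background risk). $S(t)=e^{-U\Lambda(t)}S^*(t)$, where

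1. $\Lambda(t)=\int_0^t\alpha(s)\,ds$ for a bounded deterministic hazard $\alpha\geq 0$ with $\Lambda(\infty)=\infty$;
2. $U$ is a finite household frailty with essential infimum $\nu>0$;
3. $S^*$ is a random survival function, independent of $U$, with $P(S^*(\infty)>0)>0$.

Here $S^*$ represents an otherwise arbitrary common source. Assumption 3 holds, in particular, under a constant or seasonal community hazard. We use it only to describe the process that generated the data, and never impose it on a competing model.

### 4.2. Identification results

Our first result holds for every exposure process. Define

$$\kappa=\kappa(L)=P(L<C_{ij}<\infty\text{ for some }i\ne j).$$

In every model, $\kappa(L)\to0$ as $L\to\infty$. Furthermore, $\kappa=0$ if contacts never occur later than $L$ after infection.

**Theorem 1.** Suppose that Assumptions 1–2 hold and $n\ge3$. If $P(q>0)>0$, then every schedule satisfies

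$$\big|a^--\theta_r(u)\,a^+\big|\ \le\ \eta+\{1+\theta_r(u)\}(\kappa+\rho),\qquad \eta=\Big(\Delta+\frac{12}{J}+8\kappa\Big)_+^{1/3}. \tag{3}$$

If instead $q=0$ almost surely, then $a^+\le\kappa+\rho$.

The proof is given in Appendix A. Whenever $a^+>\kappa+\rho$, inequality (3) yields the bounds

$$\frac{a^--\eta-\kappa-\rho}{a^++\kappa+\rho}\ \le\ \theta_r(u)\ \le\ \frac{a^-+\eta+\kappa+\rho}{a^+-\kappa-\rho}.$$

Along the schedules in Definition 2, the terms $\eta$, $\kappa$ and $\rho$ vanish in every compatible model, while $a^+$ stays away from zero. We therefore obtain an identification formula.

**Corollary 1.** If the observed law is stable at $(r,u)$, then every compatible model has $P(q>0)>0$ and

$$\theta_r(u)=\lim\,\frac{a^-}{a^+}.$$

**Proposition 1.** Suppose that Assumptions 1–3 hold, $n\ge3$ and $P(q>0)>0$. Then the observed law is stable at every $(r,u)$.

We can now state our main result.

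**Theorem 2.** Suppose that the data are generated as in Proposition 1. Let a tilde denote any compatible model, with no restriction on its exposure. Then:

1. $\tilde\theta_r(u)=\theta_r(u)$ for all $0\le r\le n-3$ and $u\ge0$.
2. There is a number $\sigma\in[1,\,m_{n-2}/m_{n-1}]$ such that $\tilde m_j=\sigma^jm_j$ for all $0\le j\le n-1$.
3. The secondary attack rate satisfies
$$1-\prod_{r=0}^{n-3}\frac1{\theta_r(0)}\ =\ 1-\frac{m_1m_{n-2}}{m_{n-1}}\ \le\ \tilde p\ \le\ p. \tag{4}$$
The lower bound is strictly positive if and only if $q$ is not almost surely constant.

Thus, when infectiousness varies, every explanation of the data involves transmission. Moreover, the first $n-1$ moments of the escape probability are determined up to a single scale factor. This factor can be removed by a model for infectivity, or by data from large households.

**Corollary 2** (Point identification). Suppose that the data are generated as in Proposition 1.

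1. If transmission follows the Markov SIR epidemic, then $\beta$ and $\gamma$ are identified among all models with arbitrary exposure and Markov SIR transmission with nonnegative rates. Specifically,
$$\frac{\beta}{\beta+\gamma}=\sqrt{1-\frac1{\theta_0(0)}},\qquad \beta+\gamma=-\lim_{u\to\infty}\frac{\log\{\theta_0(u)-1\}}{u}. \tag{5}$$
2. Suppose that infinitely many household sizes are observed, with a common law of $Q$, and that $\operatorname{ess\,sup}q=1$. Then the entire distribution of $q$, and hence $p$, is identified among all models in which the law of $Q$ does not depend on household size.

The condition $\operatorname{ess\,sup}q=1$ says that some cases are barely infectious. Proposition 1, Theorem 2 and Corollary 2 are proved in Appendix B.

### 4.3. Epidemics that imitate a common exposure

The next theorem solves the extendibility problem for the standard SIR epidemic with at least three members. It also shows that three is the smallest household size for which the first part of Corollary 2 can hold.

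**Theorem 3.** Consider the standard SIR epidemic with $\beta>0$ and a constant community hazard, $S(t)=e^{-\alpha t}$ with $\alpha>0$.

1. If $n\ge3$, a model with no transmission is compatible if and only if $D=\infty$ almost surely.
2. If $n=2$ and $D$ is exponential, a model with no transmission is compatible for all $\alpha,\beta,\gamma>0$.

The proof in Appendix C constructs the imitating exposures explicitly. The exceptional case $D=\infty$ is the simple stochastic epidemic, which is also the stochastic version of the Bass (1969) diffusion model.

## 5. Estimation

Suppose that we observe $N$ i.i.d. households and fix a schedule in advance. The quantities $a^\pm$, $\Delta$ and $\rho$ depend on a finite number $M$ of probabilities, all of which concern a finite period of follow-up. Let $\mathcal P_N$ be the set of vectors in $[0,1]^M$ whose coordinates lie within $\{\log(2M/\delta)/(2N)\}^{1/2}$ of the empirical frequencies.

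For $\bar\kappa\ge0$, let $\mathcal C(\bar\kappa)$ contain every $\vartheta\ge0$ such that (3) holds for some vector in $\mathcal P_N$, with $\vartheta$ in place of $\theta_r(u)$ and $\bar\kappa$ in place of $\kappa$. If $\mathcal P_N$ allows some $c_B$ to vanish, set $\mathcal C(\bar\kappa)=[0,\infty)$.

**Proposition 2.** Suppose that Assumptions 1–2 hold and $n\ge3$.

1. If $P(q>0)>0$ and $\kappa\le\bar\kappa$, then $\mathcal C(\bar\kappa)$ covers $\theta_r(u)$ with probability at least $1-\delta$.
2. The test that rejects no transmission when $1\notin\mathcal C(0)$ has level at most $\delta$, for every $N$ and every exposure process.
3. If Assumption 3 holds and $q$ is not constant, there is a schedule for which the power of this test tends to 1 as $N\to\infty$.

The proof is in Appendix D.

In practice, symptom onsets are often recorded instead of infection times. Suppose that the incubation periods are i.i.d., finite, independent of the infection times, and have a known distribution. Dividing the joint Laplace transform of the onsets by that of the incubation periods then recovers the law of $(T_1,\dots,T_n)$. Hence, Theorem 2 and Corollary 2 also apply to such data.

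## 6. Example: the Markov SIR epidemic

For the Markov SIR epidemic, $m_j=(1-p)/\{1+(j-1)p\}$, and (4) becomes

$$\frac{(n-2)\,p^2}{1+(n-3)\,p}\ \le\ \tilde p\ \le\ p.$$

These bounds restrict neither the exposure nor the infectivity profile of the competing model. Table 2 evaluates them at $p=0.3$, close to the estimate in Section 1.1, under a constant community hazard. The entries are population quantities and are not a reanalysis of the Sumatra data.

**Table 2.** Conclusions about the secondary attack rate when the exposure is unrestricted and the true value is 0.3.

| Household size | Arbitrary infectivity | Markov SIR infectivity |
|---|---|---|
| 2 | 0 is compatible | 0 is compatible |
| 3 | $[0.09,\ 0.30]$ | 0.30 |
| 4 | $[0.14,\ 0.30]$ | 0.30 |
| 6 | $[0.19,\ 0.30]$ | 0.30 |
| 10 | $[0.23,\ 0.30]$ | 0.30 |

The example also shows the cost of leaving the exposure unrestricted. The signal is $\theta_0(0)-1\approx0.10$, whereas $\eta$ is of order $J^{-1/3}$. Thousands of windows would be needed for (3) to exclude 1, and the relevant events would be extremely rare. Proposition 2 therefore establishes that a valid and consistent test exists. It does not provide a practical test for a small outbreak.

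## 7. Discussion

An unmeasured common exposure does not, in general, prevent the identification of household transmission. A case that occurs early faces more susceptible members than a case that occurs late. When infectiousness varies, this depletion creates an asymmetry in time that no exposure process can reproduce at a stable law. For the Markov SIR epidemic, the asymmetry determines both transmission parameters in households of three.

The results have limits. The upper bound in (4) is attained by the true model, but we do not claim that the lower bound is sharp. Proposition 1 gives only a sufficient condition for stability, and it does not cover exposures that keep fluctuating randomly in every household. Outside the standard SIR model, we have not classified infectivity profiles for which $q$ is constant. Finally, we do not know how much can be identified from short follow-up. Tighter finite-horizon versions of (3) would be needed for use in surveillance.

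## References

Bartlett, M. S. (1964). The spectral analysis of two-dimensional point processes. *Biometrika* 51, 299–311.

Bass, F. M. (1969). A new product growth for model consumer durables. *Management Science* 15, 215–227.

Cai, X., Loh, W. W. and Crawford, F. W. (2021). Identification of causal intervention effects under contagion. *Journal of Causal Inference* 9, 9–38.

Clark, D. A. (2026). Sensitivity bounds and conservative inference for contagion under latent homophily. arXiv:2606.18197.

Clifford, P. and Wei, G. (1993). The equivalence of the Cox process with squared radial Ornstein–Uhlenbeck intensity and the death process in a simple population model. *Annals of Applied Probability* 3, 863–873.

Feller, W. (1943). On a general class of "contagious" distributions. *Annals of Mathematical Statistics* 14, 389–400.

Janvin, M. and Stensrud, M. J. (2025). Quantification of vaccine waning as a challenge effect. *Journal of the American Statistical Association* 120.

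Kallenberg, O. (2005). *Probabilistic Symmetries and Invariance Principles*. Springer.

Kardar, M. (1987). Replica Bethe ansatz studies of two-dimensional interfaces with quenched random impurities. *Nuclear Physics B* 290, 582–602.

Kenah, E. (2013). Non-parametric survival analysis of infectious disease data. *Journal of the Royal Statistical Society, Series B* 75, 277–303.

Longini, I. M. and Koopman, J. S. (1982). Household and community transmission parameters from final distributions of infections in households. *Biometrics* 38, 115–126.

Mai, J.-F. (2020). The infinite extendibility problem for exchangeable real-valued random vectors. *Probability Surveys* 17, 677–753.

Mori, S. (2026). Identifiability of contagion components amid environmental fluctuations in aggregated default counts. arXiv:2604.18118.

Ryll-Nardzewski, C. (1957). On stationary sequences of random variables and the de Finetti's equivalence. *Colloquium Mathematicum* 4, 149–156.

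Shalizi, C. R. and Thomas, A. C. (2011). Homophily and contagion are generically confounded in observational social network studies. *Sociological Methods & Research* 40, 211–239.

Stensrud, M. J. and Smith, L. (2023). Identification of vaccine effects when exposure status is unknown. *Epidemiology* 34, 216–224.

Yang, Y., Halloran, M. E., Sugimoto, J. D. and Longini, I. M. (2007). Detecting human-to-human transmission of avian influenza A (H5N1). *Emerging Infectious Diseases* 13, 1348–1353.

Yang, Y., Longini, I. M. and Halloran, M. E. (2007). A resampling-based test to detect person-to-person transmission of infectious disease. *Annals of Applied Statistics* 1, 211–228.

## Appendix A. Bounds under an arbitrary exposure

### A.1. Separating exposure from transmission

Write $\|X\|=(E|X|^n)^{1/n}$. The first infection in a household comes from outside, so $\min_iT_i=\min_iT_i^0$. Hence $c(s)=\|S(s)\|$, and Hölder's inequality gives

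$$P(T_i^0>s_i\text{ for all }i)=E\Big[\prod_iS(s_i)\Big]\le\prod_ic(s_i). \tag{6}$$

Define the normalized exposures

$$W_B=\frac{F(B)}{c_B},\qquad V=\prod_{B\text{ reference}}W_B,\qquad Z=\frac1{c_0^2}\int_{B_0}S(t+u)\,F(dt).$$

Let $W^-$ and $W^+$ be the averages of $W_B$ over the early and the late windows. We have $\|W_B\|\le1$ and $Z\le\{S(s_0)/c_0\}^2$. Since $V$ has $n-3$ factors, Hölder's inequality shows that, for any three windows, distinct or not,

$$E[VW_BW_{B'}W_{B''}]\le1,\qquad E[VZ^{3/2}]\le1. \tag{7}$$

Let $g$ be the product of $m_j$ over $j\in\{0,\dots,n-1\}\setminus\{r,r+1,r+2\}$, and put

$$\Gamma=\prod_{j=0}^{n-1}m_j,\qquad \Gamma^-=g\,m_r\,m_{r+2}\,k_r(u),\qquad \Gamma^+=g\,m_r\,m_{r+1}\,k_{r+1}(u).$$

**Lemma 1.** Under Assumptions 1–2,

$$\big|b(B,B',B'')-\Gamma\,E[VW_BW_{B'}W_{B''}]\big|\le\kappa, \tag{8}$$

$$\big|a^\pm-\Gamma^\pm E[VZW^\pm]\big|\le\kappa+\rho. \tag{9}$$

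*Proof.* We begin with (9). Fix an early or late window $B$, and consider the event

$$O=\{T_1\in B_0,\ T_2>T_1+u,\ T_3\in B\}\cap R.$$

Assign members 1 and 2 to $B_0$, and every other member to the window specified by $O$. Let $s_i$ be the left endpoint of the window of member $i$, and write $i\prec j$ if this window precedes the window of $j$.

Let $O^0$ be the event $O$ with $T^0$ in place of $T$, and define

$$K=\{C_{12}>u\}\cap\{C_{ij}=\infty\text{ whenever }i\prec j\},$$

$$X=\{L<C_{ij}<\infty\text{ for some }i\ne j\}\cup\{T_2^0>s_+-L\}.$$

We claim that $O$ and $O^0\cap K$ coincide outside $X$.

Suppose that $O$ occurs and $X$ does not. The spacing of the windows, together with $T_2\le T_2^0\le s_+-L$, gives

$$T_i+L\le s_j<T_j\qquad\text{whenever }i\prec j.$$

A finite $C_{ij}$ would be at most $L$, and would force $T_j\le s_j$. Thus $C_{ij}=\infty$ whenever $i\prec j$. Furthermore, $T_2>T_1+u$ implies $C_{12}>u$, so $K$ occurs. A member can only be infected by someone with a smaller infection time. Consequently, $T_j=T_j^0$ for $j\ne2$. Since $T_2^0\ge T_2$, the event $O^0$ also occurs.

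Conversely, suppose that $O^0\cap K$ occurs and $X$ does not. Put $T_j'=T_j^0$ for $j\ne2$, and $T_2'=\min(T_2^0,\,T_1^0+C_{12})$. Then $T_2'>T_1'+u$. Whenever $i\prec j$, we have $T_i'<T_j'$ and $C_{ij}=\infty$. It follows that $T'$ solves (1). Hence $T=T'$ and $O$ occurs, which proves the claim.

Both $O$ and $O^0\cap K$ are contained in $G=\{T_i^0>s_i\text{ for all }i\}$. By (6) and the independence in Assumption 2,

$$|P(O)-P(O^0)P(K)|\le P(G\cap X)\le(\kappa+\rho)\,c_0^2\,c_B\,c_R.$$

Assumption 1 gives $P(O^0)=c_0^2\,c_B\,c_R\,E[VZW_B]$.

The probability $P(K)$ is a product over members. A member $i\neq1$ who precedes $j$ others contributes $m_j$, and member 1 contributes $k_j(u)$ if it precedes $j$ others. The members in reference windows contribute $g$ in total. There are two cases.

- If $B$ is early, members 3, 1 and 2 contribute $m_{r+2}$, $k_r(u)$ and $m_r$, so $P(K)=\Gamma^-$.
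- If $B$ is late, members 1, 2 and 3 contribute $k_{r+1}(u)$, $m_{r+1}$ and $m_r$, so $P(K)=\Gamma^+$.

Dividing by $c_0^2c_Bc_R$ and averaging over $B$ gives (9).

For (8), every member has a separate window. The same argument applies after removing the condition $C_{12}>u$ from $K$ and the event $\{T_2^0>s_+-L\}$ from $X$. The members now precede $0,1,\dots,n-1$ others, so $P(K)=\Gamma$. ∎

### A.2. Proof of Theorem 1

If $q=0$ almost surely, then $\Gamma^+=0$, and (9) gives $a^+\le\kappa+\rho$. Assume from now on that $P(q>0)>0$.

For nonnegative $x$ and $y$, we have $|x-y|^3\le(x-y)^2(x+y)$. Therefore,

$$E\big[V|W^--W^+|^3\big]\le\frac1{J^3}\sum_{B,B',B''}\chi_B\chi_{B'}\,E[VW_BW_{B'}W_{B''}],$$

where the sum runs over all ordered triples of early or late windows.

Exactly $12J^2-4J$ triples contain a repeated window, and by (7) each contributes at most 1 to the sum. For the remaining triples, of which there are at most $8J^3$, we use (8). Since $\Gamma\le1$, we obtain

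$$\Gamma\,E\big[V|W^--W^+|^3\big]\le\Delta+\frac{12}J+8\kappa\le\eta^3. \tag{10}$$

Next, $\Gamma^-\le g\,m_rm_{r+2}$, $\Gamma^-\le m_{r+2}\le m_{r+1}$ and $\Gamma^-\le1$. Multiplying these three inequalities gives $(\Gamma^-)^3\le\Gamma$. Hölder's inequality with weight $V$, followed by (7) and (10), now gives

$$\Gamma^-\big|E[VZ(W^--W^+)]\big|\le\Gamma^{1/3}\,E[VZ^{3/2}]^{2/3}\,E\big[V|W^--W^+|^3\big]^{1/3}\le\eta.$$

Finally, $\Gamma^-=\theta_r(u)\Gamma^+$. Combining this identity with the last display and (9) proves (3). ∎

## Appendix B. Identification under a background risk

### B.1. Proof of Proposition 1

Let $\bar\alpha>0$ be an upper bound for $\alpha$, and let $t(z)$ be the first time at which $\Lambda$ equals $z$. Then $t(z')-t(z)\ge(z'-z)/\bar\alpha$ for $z'\ge z$. Put

$$\zeta=S^*(\infty),\qquad N_x=\|e^{-Ux}\|\,\|\zeta\|>0,\qquad \xi_x=e^{-Ux}\zeta/N_x.$$

By independence, $\|\xi_x\|=1$.

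We first show that, for every fixed $y\ge0$,

$$\big\|S(t(x+y))/N_x-e^{-\nu y}\xi_x\big\|\longrightarrow0\qquad\text{as }x\to\infty. \tag{11}$$

By the triangle inequality and independence, the left side is at most

$$\frac{\|S^*(t(x+y))-\zeta\|}{\|\zeta\|}+\frac{\|e^{-Ux}(e^{-Uy}-e^{-\nu y})\|}{\|e^{-Ux}\|}.$$

The first term vanishes by bounded convergence. The second vanishes because the law of $U$, reweighted by $e^{-nUx}$, converges weakly to a point mass at $\nu$. This proves (11), and in particular $c(t(x+y))/N_x\to e^{-\nu y}$.

Fix $h>0$ and $J\ge2$, and set $L=J$. Take the $l$th window of the schedule to be

$$\big(t(x+y_l),\ t(x+y_l+h)\big],\qquad y_l=l\,\{h+(\bar\alpha+1)J\}.$$

Consecutive windows are at least $L$ apart. With $w=1-e^{-\nu h}$, expression (11) implies that $\|W_B-w\xi_x\|\to0$ for every window. We examine the conditions of Definition 2 as $x\to\infty$ with $J$ fixed.

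*The term $\Delta$.* By Hölder's inequality, $E[VW_BW_{B'}W_{B''}]\to w^n$. Thus, (8) gives

$$\limsup_{x\to\infty}\ \max|b-\Gamma w^n|\le\kappa(J), \tag{12}$$

where the maximum is over distinct triples. The sum of $\chi_B\chi_{B'}$ over these triples is $-2J(2J-2)\le0$. Hence $\Delta\le8\max|b-\Gamma w^n|$.

*The term $\rho$.* Let $z=\Lambda(s_0)$. Then $\Lambda(s_+-L)\ge\Lambda(s_+)-\bar\alpha J=z+h+J$. Therefore $c(s_+-L)\le c(t(z+h+J))$, and $\limsup\rho\le e^{-\nu J}$.

*The term $a^+$.* Since $s_0'+u\le t(z+h+\bar\alpha u)$, we have

$$Z\ge W_{B_0}\,S\big(t(z+h+\bar\alpha u)\big)/c_0.$$

It follows from (9) and (11) that

$$\liminf_{x\to\infty}a^+\ge\Gamma^+w^{n-1}e^{-\nu(h+\bar\alpha u)}-\kappa(J)-e^{-\nu J}.$$

The first term on the right is positive and does not depend on $J$.

For each $J$, choose $x$ so large that the three limiting inequalities hold up to an additional error of $1/J$. The resulting sequence of schedules satisfies Definition 2. By (12), it also satisfies

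$$\max|b-\Gamma w^n|\longrightarrow0. \tag{13}$$

This completes the proof. ∎

### B.2. Proof of Theorem 2

Stability is a property of the observed law. Thus, Proposition 1 and Corollary 1 give part 1, and also show that every $\tilde m_j$ is positive.

For part 2, note that $\theta_r(0)=m_rm_{r+2}/m_{r+1}^2$. By part 1, the sequence $\log(\tilde m_j/m_j)$, $0\le j\le n-1$, has vanishing second differences. It is zero at $j=0$, so $\tilde m_j=\sigma^jm_j$ for some $\sigma>0$. Since $\tilde q\le1$, we have $\tilde m_{n-1}\le\tilde m_{n-2}$. This gives $\sigma\le m_{n-2}/m_{n-1}$.

To bound $\sigma$ from below, apply (7) and (8) in the competing model, which gives $b\le\tilde\Gamma+\tilde\kappa$. Along the schedules of Section B.1, $\tilde\kappa\to0$ and (13) holds. Hence

$$\Gamma\,(1-e^{-\nu h})^n\le\tilde\Gamma=\sigma^{n(n-1)/2}\,\Gamma.$$

Letting $h\to\infty$ shows that $\sigma\ge1$.

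For part 3, substitute the bounds on $\sigma$ into $\tilde p=1-\sigma m_1$. The product of $\theta_r(0)$ over $0\le r\le n-3$ telescopes to $m_{n-1}/(m_1m_{n-2})$, which gives the equality in (4). Finally,

$$m_{n-1}-m_1m_{n-2}=\operatorname{cov}(q,\,q^{n-2}).$$

Because $n\ge3$, this covariance is positive if and only if $q$ is not constant. ∎

### B.3. Proof of Corollary 2

For the Markov SIR epidemic, $m_j=\gamma/(\gamma+j\beta)$. Splitting the expectation according to whether $D\le u$ gives

$$\frac{k_j(u)}{m_{j+1}}=1+\frac{\beta}{\gamma+j\beta}\,e^{-\{\gamma+(j+1)\beta\}u}.$$

Consequently,

$$\theta_0(u)=\frac{1+(\beta/\gamma)\,e^{-(\beta+\gamma)u}}{1+p\,e^{-(2\beta+\gamma)u}}.$$

In particular, $\theta_0(0)=1/(1-p^2)$ and $\theta_0(u)-1\sim(\beta/\gamma)e^{-(\beta+\gamma)u}$ as $u\to\infty$. This proves (5).

A compatible Markov model cannot have $\tilde\beta=0$, because then $\tilde\theta_0(0)=1$. It cannot have $\tilde\gamma=0<\tilde\beta$, because then $\tilde q=0$ almost surely. Thus, (5) applies to it as well, and part 1 of Theorem 2 gives $(\tilde\beta,\tilde\gamma)=(\beta,\gamma)$.

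For the second statement, $\sigma=\tilde m_1/m_1$ is the same for all household sizes. Since $m_{n-1}/m_{n-2}\to\operatorname{ess\,sup}q=1$, part 2 of Theorem 2 forces $\sigma=1$. All moments of $\tilde q$ and $q$ then agree, and moments determine a distribution on $[0,1]$. ∎

## Appendix C. Imitation of the standard SIR epidemic

**Lemma 2.** Suppose that a probability density on $(0,\infty)^n$ is proportional to $E[\prod_iX(t_i)]$, where $X$ is a nonnegative, jointly measurable random process. Then it is the observed law of a model with no transmission.

*Proof.* Let $I=\int_0^\infty X(t)\,dt$. By Tonelli's theorem, $0<E[I^n]<\infty$. Reweight the law of $X$ by $I^n/E[I^n]$, and put $F(dt)=X(t)\,dt/I$. Under the reweighted law, $n$ conditionally independent draws from $F$ have density $E[\prod_iX(t_i)]/E[I^n]$. ∎

### C.1. Proof of Theorem 3, part 1

*Sufficiency.* If $D=\infty$, the infection times have density

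$$\prod_{j=0}^{n-1}(\alpha+j\beta)\ \exp\Big\{-\alpha\sum_it_i-\beta\sum_{i<j}|t_i-t_j|\Big\}.$$

We express the interaction term as a Gaussian moment, as is customary in replica calculations (e.g., Kardar, 1987). Let $\omega$ be a standard Brownian motion. Then

$$\sum_{i<j}|t_i-t_j|=n\sum_it_i-\sum_{i,j}\min(t_i,t_j),$$

$$E\exp\Big\{\sqrt{2\beta}\sum_i\omega(t_i)\Big\}=\exp\Big\{\beta\sum_{i,j}\min(t_i,t_j)\Big\}.$$

Hence, Lemma 2 applies with $X(t)=\exp\{\sqrt{2\beta}\,\omega(t)-(\alpha+n\beta)t\}$.

*Necessity.* Suppose that $P(D<\infty)>0$ and that a model with no transmission is compatible. Assumption 3 holds and $P(q>0)>0$, so part 3 of Theorem 2 implies that $q$ is constant. Thus, $D=d$ almost surely for some $d\in(0,\infty)$. The infection times then have density

$$\prod_i\Big(\alpha+\beta\,\#\{j:0<t_i-t_j<d\}\Big)\ \exp\Big\{-\alpha\sum_it_i-\beta\sum_{i,j}\min\{(t_i-t_j)_+,\,d\}\Big\}.$$

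Integrate $t_3,\dots,t_n$ over $(0,1]$. For $t_1,t_2>1+d$, the result is a positive constant times

$$e^{-\alpha(t_1+t_2)}\,\phi(|t_1-t_2|),\qquad \phi(v)=\big(\alpha+\beta\,\mathbf 1\{v<d\}\big)\,e^{-\beta\min(v,d)}.$$

In the model with no transmission, the integral of this kernel against $f(t_1)f(t_2)$ equals

$$E\Big[\Big(\int f\,d\tilde F\Big)^2\tilde F\big((0,1]\big)^{n-2}\Big]\ge0$$

for every bounded measurable $f$ supported in $(1+d,\infty)$.

Let $f$ approximate a linear combination of point masses at $s$, $s+d-\epsilon$ and $s+d+\epsilon$, where $s>1+d$ and $0<\epsilon<d/2$. The function $\phi$ is continuous on $[0,\infty)$ except at $d$. Therefore, the $3\times3$ matrix of values of $\phi$ at the distances between these points is positive semidefinite. The Cauchy–Schwarz inequality for this matrix gives

$$\{\phi(d-\epsilon)-\phi(d+\epsilon)\}^2\le2\phi(0)\{\phi(0)-\phi(2\epsilon)\}.$$

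As $\epsilon\downarrow0$, the left side tends to $\beta^2e^{-2\beta d}>0$ and the right side tends to 0. This is a contradiction. ∎

### C.2. Proof of Theorem 3, part 2

For exponential $D$, we have $k_0(v)=1-p+p\,e^{-(\beta+\gamma)v}$. With $v=|t_1-t_2|$, the density of $(T_1,T_2)$ is

$$\alpha e^{-\alpha(t_1+t_2)}\{\alpha k_0(v)-k_0'(v)\}=\alpha(\alpha+\beta)\,e^{-\alpha(t_1+t_2)}\big\{\pi+(1-\pi)e^{-(\beta+\gamma)v}\big\},$$

where $\pi=\alpha(1-p)/(\alpha+\beta)\in(0,1)$.

Let $Y$ be a stationary Markov chain on $\{0,1\}$ that jumps to 1 at rate $\pi(\beta+\gamma)$ and to 0 at rate $(1-\pi)(\beta+\gamma)$. Then

$$E[Y(t_1)Y(t_2)]=\pi\big\{\pi+(1-\pi)e^{-(\beta+\gamma)v}\big\}.$$

Lemma 2 therefore applies with $X(t)=e^{-\alpha t}Y(t)$. ∎

## Appendix D. Proof of Proposition 2

By Hoeffding's inequality and a union bound, $\mathcal P_N$ contains the true vector of probabilities with probability at least $1-\delta$. The right side of (3) is nondecreasing in $\kappa$, so part 1 follows from Theorem 1. Under no transmission, $\theta_r(u)=1$ and $\kappa=0$, which gives part 2.

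For part 3, take $r=0$ and $u=0$. Since $q$ is not constant, $\theta_0(0)=m_2/m_1^2>1$. Along the schedules of Proposition 1, Corollary 1 gives $\liminf(a^--a^+)>0$. At the same time,

$$(\Delta+12/J)_+^{1/3}+2\rho\longrightarrow0.$$

Hence, for some finite schedule, (3) with $\vartheta=1$ and $\bar\kappa=0$ fails strictly at the true vector. All $c_B$ are positive, so by continuity it also fails in a neighborhood of this vector. The probability that $\mathcal P_N$ lies within that neighborhood tends to 1. ∎
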